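\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,enumerate}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\M}{\boldsymbol{M}}
\newcommand{\ez}{\boldsymbol{e}_3}
\newcommand{\kc}{\kappa_{\mathrm c}}
\newcommand{\kcal}{\kappa_{\mathrm{cal}}}
\newcommand{\ksym}{\kappa_{\mathrm{sym}}}
\title{Global minimality of chiral skyrmions\\ beyond the calibration threshold}
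\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider a planar chiral magnet with Dzyaloshinskii--Moriya constant $\kappa>0$, applied field $h>0$ and uniaxial anisotropy $A>-h$. We show that the energy is bounded below on a degree class exactly when $\kappa\le\kc$, the value at which the $360^\circ$ wall has zero energy. For all such $h$ and $A$, the axisymmetric skyrmion is the only minimizer of degree $-1$, up to translation, whenever $\kappa<\ksym$. Here $\ksym>\frac67\kc$, and $\ksym/\kc=1-O((h/A)^{2/3})$ in small fields. The number $\ksym$ is strictly larger than the threshold at which the pointwise calibrations used in earlier work cease to exist. We pass that threshold by means of an isoperimetric estimate on the level curves of a competitor. Whether $\ksym=\kc$ remains open.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

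An isolated skyrmion in a chiral ferromagnet is usually computed as an axisymmetric map of degree $-1$~\cite{BH}. Whether this map has the least energy in its degree class has recently been settled in several regimes by pointwise calibrations~\cite{DMSS,Duan,Li}. In an applied field these calibrations break down when the Dzyaloshinskii--Moriya interaction (DMI) reaches a certain strength. We prove that the skyrmion remains the only minimizer past that point. We also determine the exact range in which the minimization problem has a finite infimum.

For $\m=(m',m_3):\R^2\to\Sph$ with $m'=(m_1,m_2)$, let
\[
E(\m)=\int_{\R^2}\frac12|D\m|^2-2\kappa\,m'\cdot\nabla m_3+h(1-m_3)+\frac A2(1-m_3^2)\dd x .
\]
Throughout the paper
\[
\kappa>0,\qquad h>0,\qquad H^2:=h+A>0,
\]
so that $\ez=(0,0,1)$ is the unique, nondegenerate minimum of the potential. Let $\cA$ be the set of sphere-valued maps with $\m-\ez\in H^1(\R^2;\R^3)$. For $n\in\Z$, let $\cA_n\subset\cA$ be the class on which the degree
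\[
Q(\m)=\frac1{4\pi}\int_{\R^2}\m\cdot\partial_1\m\times\partial_2\m\dd x
\]
equals $n$. In terms of the polar angle $t$ on the sphere, set
\[
W(t)=h(1-\cos t)+\frac A2\sin^2t,\qquad S(t)=\sqrt{2W(t)},\qquad K(t)=2\kappa\sin^2t,
\]
and
\begin{equation}\label{eq:kc}
\kc=\frac1\pi\int_0^\pi S(t)\dd t=\frac4\pi\int_0^1\sqrt{h+A\tau^2}\dd\tau .
\end{equation}
The optimal straight $360^\circ$ wall has energy $2\pi(\kc-\kappa)$ per unit length.

A \emph{profile} is a solution $\theta\in C^1([0,\infty))\cap C^\infty((0,\infty))$ of
\begin{equation}\label{eq:ode}
(r\theta')'=\frac{\sin\theta\cos\theta}{r}-K(\theta)+rW_t(\theta)
\end{equation}
with $\theta(0)=\pi$, $\theta(\infty)=0$ and $\theta'<0$ on $(0,\infty)$. Its \emph{slope} is $\alpha=-\theta'(0)$, and its skyrmion is
\[
\M(x)=\bigl(\sin\theta(|x|)\,x/|x|,\ \cos\theta(|x|)\bigr).
\]

\begin{theorem}\label{thm:main}
For every $h>0$ and $A>-h$ there are numbers
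\[
\max\bigl\{\sqrt h,\tfrac67\kc\bigr\}\le\kcal<\ksym\le\kc
\]
with the following properties.
\begin{enumerate}[(i)]
\item If $\kappa<\ksym$, there is exactly one profile. Its skyrmion $\M$ is smooth, belongs to $\cA_{-1}$, and the minimizers of $E$ over $\cA_{-1}$ are exactly the translates of $\M$.
\item A profile has slope $\alpha\ge\sqrt h$ if and only if $\kappa\le\kcal$. For $A=0$ one has $\kcal>2\sqrt{h/3}$.
\item There are universal constants $c,C>0$ such that, if $h\le cA$, then
\[
\kc-\ksym\le C\sqrt A\,\Bigl(\frac hA\Bigr)^{2/3},
\qquad\text{whereas}\qquad
\kc-\kcal\ge\frac{c\sqrt A}{\log^2(A/h)} .
\]
\end{enumerate}
\end{theorem}

The condition $\alpha\ge\sqrt h$ is necessary and sufficient for the pointwise calibration of \cite{Duan,Li}; see Lemma~\ref{lem:barriers}. Thus $\kcal$ is the exact limit of that method, and Theorem~\ref{thm:main} shows that it is never the limit of the result. The next theorem explains the role of $\kc$.

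\begin{theorem}\label{thm:bounded}
For every $n\in\Z$, the energy is bounded below on $\cA_n$ if and only if $\kappa\le\kc$. In that case $\ez$ is the only minimizer in $\cA_0$.
\end{theorem}

\begin{corollary}\label{cor:degrees}
\begin{enumerate}[(i)]
\item If $\kappa\le\kcal$ and $n\ge2$, then $\inf_{\cA_{-n}}E=nE(\M)$, and the infimum is not attained.
\item Let $A=0$. There is exactly one $\kappa_0\le\kcal$ at which $E(\M)=0$, and $\kappa_0<2\sqrt{h/3}$. The energy is nonnegative on all of $\cA$ if and only if $\kappa\le\kappa_0$.
\end{enumerate}
\end{corollary}

\begin{remarks}\label{rem:intro}
\begin{enumerate}[(1)]
\item The quotient $\ksym/\kc$ tends to $1$ at both ends of the interval $-1<A/h<\infty$. At the left end this follows from $\kc/\sqrt h\to1$.
\item The natural optimal statement is that Theorem~\ref{thm:main}(i) holds for all $\kappa\le\kc$. We have not proved this, and the interval $[\ksym,\kc]$ is left open. The following heuristic indicates the difficulty. For $\kappa=2\sqrt A/\pi$ and $h/A\to0$, the energy of a large reversed domain formally becomes a combination of its area and the bending energy of its boundary. The optimal statement would then contain the elastic isoperimetric inequality of \cite{BuHe,FKN}.
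\item A rotation of the target about $\ez$ transfers all statements to bulk DMI and to $\kappa<0$.
\end{enumerate}
\end{remarks}

\paragraph{Relation to previous rigorous work}
For $A=0$, Melcher~\cite{Mel} proved that minimizers of degree $-1$ exist when $h>\kappa^2$, and Li and Melcher~\cite{LM} proved local minimality of the axisymmetric skyrmion for large $h$. The two boundary cases of our parameter set are understood up to $\kc$. For $A=-h$ this is due to D\"oring and Melcher~\cite{DM}, Ibrahim and Shimizu~\cite{IS}, and Ibrahim, Miura, Rom\'an and Shimizu~\cite{IMRS}; the last paper contains the analogue of Corollary~\ref{cor:degrees}(i). For $h=0$ it is due to Di~Fratta, Muratov, Simon and Slastikov~\cite{DMSS}. In both cases a pointwise calibration is available up to $\kc$.

Between these cases, the closest results are those of Li~\cite{Li} and Duan~\cite{Duan}. Li proves the conclusion of Theorem~\ref{thm:main}(i) for $h>|A|$ and $\kappa\le(3h-A)/(4\sqrt h)$; the last bound is smaller than $\sqrt h$. Duan treats $A=0$ and reaches the whole calibration range $\kappa\le\kcal$. In that case Duan also shows that $\sqrt h<\kcal<\kc$ and that the infimum is $-\infty$ for $\kappa>\kc$, and reports the numerical values $h/\kcal^2\approx0.729$ and $h/\kappa_0^2\approx0.80$. The second is the critical field computed in \cite{BH}. Theorem~\ref{thm:main} enlarges the ranges of both papers and includes the case $A\ge h$, which neither covers.

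The energy identity of Lemma~\ref{lem:identity}, its equality case and the triangle inequalities of Lemma~\ref{lem:barriers} come from \cite{DMSS,Duan,Li}. Lemma~\ref{lem:rho} and the tangency computation in the shooting argument are taken from \cite{Li}, and our comparison functions extend the one used in \cite{Duan}. We include proofs because our parameter range is larger.

\paragraph{The level-set argument}
The known identity writes $E(\m)-E(\M)$ as the integral of a quadratic form in the deviation of $D\m$ from the gradient of $\M$ at the same target point. For $\alpha<\sqrt h$ this form is indefinite near the south pole. Its indefinite part is a weighted Jacobian of the map
\[
\Psi(x)=x-\M^{-1}(\m(x)),
\]
which is constant exactly when $\m$ is a translate of $\M$. We split off a piece $\omega(\vartheta)\det D\Psi$, where $\vartheta=\arccos m_3$, and rewrite its integral through the signed areas enclosed by the curves $\Psi(\{\vartheta=t\})$.

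The isoperimetric inequality bounds these areas quadratically in the length of the curves, as in Wente's inequality~\cite{Wente}. This alone is not enough, because on elongated competitors the available remainder grows only linearly. A second, linear bound comes from the fact that the set $\{\vartheta>t\}$ has nonnegative area. Together the two bounds let us pay for the deficit at the core with the surplus in the wall.

\paragraph{Outline of the paper}
Section~\ref{sec:pre} collects the basic identities, and Section~\ref{sec:criterion} proves the new minimality criterion. Section~\ref{sec:profile} constructs profiles for all parameters. Section~\ref{sec:barriers} identifies and estimates $\kcal$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:beyond}, and Theorem~\ref{thm:bounded} and Corollary~\ref{cor:degrees} in Section~\ref{sec:bounded}.

On scalar functions, a prime denotes $\mathrm d/\mathrm dr$ and a subscript $t$ denotes $\mathrm d/\mathrm dt$. For planar vectors, $y^\perp=(-y_2,y_1)$ and $y\wedge z=y^\perp\cdot z$. A dilation replaces $(\kappa,h,A)$ by $(\lambda\kappa,\lambda^2h,\lambda^2A)$, so we may normalize $h=1$ or, when $A>0$, $A=1$.

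\section{Preliminaries}\label{sec:pre}

\subsection{The energy identity}
Let $\cA^\infty$ be the set of smooth maps in $\cA$ that equal $\ez$ outside a compact set. This set is dense in $\cA$ for the $H^1$ distance, and $E$ and the integer $Q$ are continuous for that distance~\cite[\S2]{Mel}.

For $\m\in\cA$, put $\vartheta=\arccos m_3$ and $U=\{0<\vartheta<\pi\}$. Outside $U$ we have $D\m=0$ almost everywhere. On $U$ write
\[
e=\frac{m'}{|m'|}=(\cos\phi,\sin\phi),\qquad u=\nabla\vartheta,\qquad v=\sin\vartheta\,\nabla\phi ,
\]
where $v_i=e^\perp\cdot\partial_im'$ is defined without a choice of $\phi$. The degree density is then $u\wedge v$, and the energy density is
\[
f=\tfrac12(|u|^2+|v|^2)+K(\vartheta)\,e\cdot u+W(\vartheta).
\]

Given bounded continuous functions $a,b,\beta$ on $(0,\pi)$, set
\[
q=a+\beta b,\qquad p=b+\beta a,\qquad w=p\sin t .
\]
We call $(a,b,\beta)$ \emph{compatible} if $w$ is $C^1$ and
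\begin{equation}\label{eq:compatible}
W=\tfrac12(a^2+b^2)+\beta ab,\qquad w_t=K-q .
\end{equation}
Since $w$ vanishes at both ends, a compatible triple satisfies
\begin{equation}\label{eq:mean}
\pi\kappa=\int_0^\pi q\dd t,\qquad S^2-q^2=b^2(1-\beta^2),\qquad S^2-p^2=a^2(1-\beta^2).
\end{equation}
With $a,b$ evaluated at $\vartheta$, define on $U$
\[
X=u+ae,\qquad Y=v-be^\perp,\qquad Z=(|X|^2+|Y|^2)^{1/2}.
\]

\begin{lemma}\label{lem:identity}
If $(a,b,\beta)$ is compatible and $\m\in\cA^\infty$, then
\begin{equation}\label{eq:identity}
E(\m)=2\pi Q(\m)\int_0^\pi\beta\sin t\dd t+\int_U\Bigl(\frac12Z^2-\beta(\vartheta)\,X\wedge Y\Bigr)\dd x+2h\,|\{\vartheta=\pi\}| .
\end{equation}
\end{lemma}
\begin{proof}
On $U$ we have
\[
\Div(w(\vartheta)e)=w_t\,e\cdot u+p\,e^\perp\cdot v,\qquad
X\wedge Y=u\wedge v-b\,e\cdot u+a\,e^\perp\cdot v-ab .
\]
With \eqref{eq:compatible}, these give
\begin{equation}\label{eq:pointwise}
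f=\Div(w(\vartheta)e)+\beta\,u\wedge v+\tfrac12Z^2-\beta\,X\wedge Y .
\end{equation}
Because $w_t$ and $p$ are bounded, the field $w(\vartheta)e$, extended by zero outside $U$, is Lipschitz with compact support. Its divergence therefore has integral zero over $U$. The degree formula gives the integral of the second term. Finally, the energy density is almost everywhere $0$ on $\{\vartheta=0\}$ and $2h$ on $\{\vartheta=\pi\}$.
\end{proof}

\subsection{Radial quantities}
For a solution of \eqref{eq:ode}, put
\[
a=-\theta',\qquad b=\frac{\sin\theta}r,\qquad P=W(\theta)-\tfrac12(a^2+b^2).
\]
The equation gives
\begin{gather}
ra'=-a-b\cos\theta+K-rW_t,\qquad rb'=-b-a\cos\theta,\label{eq:ab}\\
rP'=a^2+b^2+2ab\cos\theta-aK\ge-aK .\label{eq:P}
\end{gather}
For a profile, let $R=R(t)$ be the inverse of $\theta$. We regard $a,b,P$ also as functions of $t$ and set $\beta=P/(ab)$. Then
\begin{equation}\label{eq:qw}
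q=\frac{S^2+a^2-b^2}{2a},\qquad w=R\Bigl(W+\frac{b^2-a^2}2\Bigr).
\end{equation}
By \eqref{eq:ab}, $w'=aq-aK$, which is the second condition in \eqref{eq:compatible}.

Lemma~\ref{lem:barriers}, whose proof does not use Section~\ref{sec:criterion}, shows that $a,b,\beta$ are bounded and that $\theta,\theta'$ decay exponentially. Hence the triple of a profile is compatible and $\M\in\cA_{-1}$. Since $Z=0$ for $\M$, integration of \eqref{eq:pointwise} gives
\begin{equation}\label{eq:EM}
E(\M)=-2\pi\int_0^\pi\beta\sin t\dd t .
\end{equation}

\subsection{Two monotone functions}
Define $\rho_0,\rho_1$ on $(0,\pi)$ by
\[
2\rho_0\sin^2t=S(1+\cos t)+S_t\sin t,\qquad 2\rho_1\sin^2t=S(1-\cos t)-S_t\sin t .
\]
\begin{lemma}\label{lem:rho}
The function $\rho_0$ is strictly decreasing and $\rho_1$ is strictly increasing. Moreover $\rho_0(0+)=+\infty$ and $\rho_1(0+)=-\infty$.
\end{lemma}
\begin{proof}
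Put $z=\sin(t/2)$ and $L=H^2-Az^2>0$, so that $S=2z\sqrt L$. Then
\[
\rho_0=\frac{3H^2-4Az^2}{4z\sqrt L},\qquad
\rho_1=\frac{z\sqrt L}{2(1-z^2)}-\frac{H^2-2Az^2}{4z\sqrt L},
\]
and
\[
\frac{\mathrm d\rho_0}{\mathrm dz}=-\frac{H^2(H^2+2L)}{4z^2L^{3/2}},\qquad
\frac{\mathrm d\rho_1}{\mathrm dz}=\frac{L+hz^2}{2\sqrt L\,(1-z^2)^2}+\frac{H^4}{4z^2L^{3/2}} .\qedhere
\]
\end{proof}

\section{A level-set criterion for global minimality and rigidity}\label{sec:criterion}

Fix a profile, with its functions $R,a,b,\beta$, and put $\mu=\min\{a,b\}$. The map $\M$ is a smooth diffeomorphism onto $\Sph\setminus\{\ez\}$. For $\m\in\cA^\infty$, the map
\[
\Psi=x-\M^{-1}(\m)=x-R(\vartheta)e
\]
is therefore smooth on $\{\vartheta>0\}$. Since $R_t=-1/a$ and $R\nabla\phi=v/b$, on $U$ we have
\begin{equation}\label{eq:DPsi}
D\Psi=\frac1a\,e\otimes X-\frac1b\,e^\perp\otimes Y,\qquad
\det D\Psi=-\frac{X\wedge Y}{ab},\qquad |D\Psi|\le\frac Z\mu .
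\end{equation}
The following estimate is the main new ingredient. Its constant does not depend on the length or on the number of the level curves.

\begin{lemma}\label{lem:level}
Let $\m\in\cA^\infty$ have degree $-1$, and let $t\in(0,\pi)$ be a regular value of $\vartheta$. With $\Omega=\{\vartheta>t\}$ and $\Gamma=\partial\Omega$,
\[
\int_\Omega\det D\Psi\dd x\ \ge\ -\frac{3a(t)R(t)}{\mu(t)^2}\int_\Gamma\frac{Z^2}{|\nabla\vartheta|}\dd s .
\]
\end{lemma}
\begin{proof}
The set $\Gamma$ is a finite union of smooth closed curves, on which $a,b,\mu,R$ are constant. Let $\nu$ be the outer normal of $\Omega$, and orient $\Gamma$ by $\tau=\nu^\perp$. The form $(1+\cos\vartheta)\dd\phi$ is smooth on $\overline\Omega$, with differential $-u\wedge v\dd x$. The degree formula gives $\int_\Omega u\wedge v\dd x=-2\pi(1+\cos t)$. By Stokes' theorem,
\[
\int_\Gamma\phi_s\dd s=2\pi .
\]
Put
\[
\Sigma=\int_\Omega\det D\Psi\dd x,\qquad N=\int_\Gamma e\cdot\nu\dd s,\qquad \xi=\frac1{2\pi R\mu}\int_\Gamma Z\dd s .
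\]
By \eqref{eq:DPsi}, $\int_\Gamma|\Psi_s|\dd s\le2\pi R\xi$. Since $\Psi_s=\tau-R\phi_se^\perp$, it follows that
\begin{equation}\label{eq:N}
N-2\pi R=\int_\Gamma e^\perp\cdot\Psi_s\dd s\le2\pi R\xi .
\end{equation}

We bound $\Sigma=\frac12\int_\Gamma\Psi\wedge\Psi_s\dd s$ in two ways. First, a closed curve of length $\ell$, simple or not, encloses a signed area of modulus at most $\ell^2/4\pi$; see~\cite{Oss}. Summing over the components of $\Gamma$ gives $-\Sigma\le\pi R^2\xi^2$. Second, we insert $\Psi=x-Re$ and use $\int_\Gamma x\wedge e_s\dd s=\int_\Gamma e\wedge\tau\dd s=N$. This gives
\[
\Sigma=|\Omega|-RN+\pi R^2\ge-\pi R^2(1+2\xi),
\]
by \eqref{eq:N} and $|\Omega|\ge0$. Using the first bound for $\xi\le5/2$ and the second for $\xi\ge5/2$, we obtain
\begin{equation}\label{eq:Sigma}
-\Sigma\le6\pi R^2\,\frac{\xi^2}{1+2\xi}.
\end{equation}

On $\Gamma$ we have $|\nabla\vartheta|=-u\cdot\nu=a\,e\cdot\nu-X\cdot\nu$. Hence, by \eqref{eq:N} and $\mu\le a$,
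\[
\int_\Gamma|\nabla\vartheta|\dd s\le aN+2\pi R\mu\xi\le2\pi Ra(1+2\xi).
\]
The Cauchy--Schwarz inequality now yields
\[
\int_\Gamma\frac{Z^2}{|\nabla\vartheta|}\dd s\ge\frac{(2\pi R\mu\xi)^2}{2\pi Ra(1+2\xi)}=\frac{2\pi R\mu^2}{a}\,\frac{\xi^2}{1+2\xi}.
\]
Comparison with \eqref{eq:Sigma} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\omega\in C^1([0,\pi])$ be nondecreasing and vanish near $0$. Suppose that
\begin{equation}\label{eq:gamma}
\gamma:=1-\Bigl|\frac{P-\omega}{ab}\Bigr|-\frac{6aR}{\mu^2}\,\omega_t>0\qquad\text{on }(0,\pi).
\end{equation}
Then every $\m\in\cA_{-1}$ satisfies
\begin{equation}\label{eq:defect}
E(\m)+Q(\m)E(\M)\ge\frac12\int_U\gamma(\vartheta)Z^2\dd x .
\end{equation}
If $\omega\equiv0$, this holds for every $\m\in\cA$. The right side vanishes only for $\m\equiv\ez$ and for the translates of $\M$.
\end{proposition}
\begin{proof}
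Let $\m\in\cA^\infty$, and put $\tilde\beta=(P-\omega)/(ab)$. As $t\to\pi$, $\tilde\beta\to(2h-\omega(\pi))/\alpha^2-1$, so \eqref{eq:gamma} implies $\omega(\pi)\le2h$. Also $D\Psi$ is the identity almost everywhere on $\{\vartheta=\pi\}$. Therefore \eqref{eq:identity}, \eqref{eq:EM} and \eqref{eq:DPsi} give
\[
E(\m)+Q(\m)E(\M)\ge\int_U\Bigl(\frac12Z^2-\tilde\beta\,X\wedge Y\Bigr)\dd x+\int_{\{\vartheta>0\}}\omega(\vartheta)\det D\Psi\dd x .
\]
The first integrand is at least $\frac12(1-|\tilde\beta|)Z^2$. This proves \eqref{eq:defect} when $\omega\equiv0$. For $Q(\m)=-1$, we treat the second integral by Fubini's theorem, Sard's theorem, Lemma~\ref{lem:level} and the coarea formula:
\[
\int_{\{\vartheta>0\}}\omega(\vartheta)\det D\Psi\dd x=\int_0^\pi\omega_t\int_{\{\vartheta>t\}}\det D\Psi\dd x\dd t\ge-\int_U\frac{3aR\,\omega_t}{\mu^2}\,Z^2\dd x .
\]
Thus \eqref{eq:defect} holds for smooth maps. For a general map, take approximations in $\cA^\infty$ that converge almost everywhere together with their gradients, and apply Fatou's lemma on $U$.

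Suppose now that $Z=0$ almost everywhere on $U$. Then $D\m$ is bounded, so $\m$ is Lipschitz and $U$ is open. If $U$ is empty, then $\m\equiv\ez$. Otherwise let $U_0$ be a component of $U$. By \eqref{eq:DPsi}, $\Psi$ equals a constant $x_0$ on $U_0$, that is, $\m=\M(\cdot-x_0)$ there. At a boundary point of $U_0$ the value of $\m$ is a pole, so by continuity that point is $x_0$. Hence $U_0=\R^2\setminus\{x_0\}$.
\end{proof}

\section{The decreasing radial profile}\label{sec:profile}

We use the following standard facts about the singular initial value problem. For $\alpha\ge0$ and real $\kappa,h,A$, equation \eqref{eq:ode} has a unique solution of class $C^1$ up to $r=0$ with $\theta(0)=\pi$ and $\theta'(0)=-\alpha$. The solution is global, it equals $\pi$ if $\alpha=0$, and its map $\M$ is smooth. It depends locally Lipschitz continuously on $(\alpha,\kappa,h,A)$ in $C^1$ of each bounded interval, and hence so does $b$ in $C^0$. These facts follow from the contraction argument in \cite[Lemma~4.2]{Li}, which uses no sign condition on the coefficients.

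Set
\[
T_0=a+b-S(\theta),\qquad T_1=S(\theta)-a+b,\qquad T_2=S(\theta)+a-b .
\]
While $0<\theta<\pi$, equations \eqref{eq:ab} and $W_t=SS_t$ give
\begin{equation}\label{eq:T}
T_i'=d_iT_i+\frac{2\sin^2\theta}r\,g_i(\theta),
\end{equation}
where
\begin{align*}
d_0&=S_t-\frac{1+\cos\theta}r, & d_1&=S_t-\frac{1-\cos\theta}r, & d_2&=-S_t-\frac{1-\cos\theta}r,\\
g_0&=\kappa-\rho_0, & g_1&=\rho_1-\kappa, & g_2&=\rho_1+\kappa .
\end{align*}
By Lemma~\ref{lem:rho}, each $g_i$ is strictly increasing in $t$ and negative near $t=0$.

We follow the trajectory of slope $\alpha>0$ as long as
\begin{equation}\label{eq:region}
0<\theta<\pi,\qquad a>0,\qquad T_1>0,\qquad T_2>0 .
\end{equation}
These inequalities hold for small $r>0$. If they first fail at $r_*$, then $\theta(r_*)>0$. Otherwise $T_1\ge0$ would force $\theta=\theta'=0$ at $r_*$, against uniqueness. We call the trajectory an \emph{overshoot} if $T_1(r_*)=0$, and an \emph{undershoot} if $a(r_*)=0$ or $T_2(r_*)=0$. The two cases exclude each other.

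\begin{proposition}\label{prop:shooting}
The pairs $(\kappa,\alpha)$ giving overshoots, and those giving undershoots, form open sets. All other trajectories are profiles. For $\kappa$ in a compact subset of $(0,\infty)$, all sufficiently small slopes undershoot and all sufficiently large slopes overshoot. In particular, a profile exists for every $\kappa>0$.
\end{proposition}
\begin{proof}
Write $F=h+A\cos\theta$, so that $W_t=F\sin\theta$.

\emph{Step 1: exits are transversal.}
Suppose $T_i(r_*)=0$ with $i\in\{1,2\}$. By \eqref{eq:T}, $g_i(\theta)$ is negative somewhere on $(0,r_*)$. It is then negative at $r_*$, so $T_i'(r_*)<0$.

Suppose next that $a=a'=0$ and $T_2>0$ at $r_*$. Then $a''(r_*)\ge0$. Since
\[
r^2a'=-ra+\sin\theta\,(2\kappa r\sin\theta-\cos\theta-r^2F),
\]
at $r_*$ we find $\cos\theta=2\kappa r\sin\theta-r^2F$ and $rF\le\kappa\sin\theta$. Thus $\cos\theta>0$ and $\cos\theta\ge r^2F$. The identity $F\sin^2\theta-S^2\cos\theta=h(1-\cos\theta)^2$ now gives
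\[
b^2\ge F\sin^2\theta/\cos\theta>S^2,
\]
which contradicts $T_2>0$. So at every exit one of the defining quantities changes sign transversally. Openness follows from continuous dependence.

\emph{Step 2: trajectories that do not exit.}
Such a trajectory decreases to a limit $\theta_\infty$, and
\begin{equation}\label{eq:ra}
(ra)'=-\frac{\sin\theta\cos\theta}r+K-rF\sin\theta .
\end{equation}
Assume $\theta_\infty>0$. If $F(\theta_\infty)>0$, then $(ra)'\to-\infty$, which contradicts $a>0$. If $F(\theta_\infty)\le0$, then $A>0$ and $F\le0$ along the trajectory. In that case $(ra)'$ is eventually bounded below by a positive constant, and $a$ is not integrable. Hence $\theta_\infty=0$.

\emph{Step 3: small slopes.}
Fix $r_0$ with $\pi\kappa/r_0\le h/2$. For $\alpha=0$ we have $P\equiv2h$, so $P>h$ on $[0,r_0]$ for small $\alpha$. Beyond $r_0$ and up to the exit, \eqref{eq:P} gives
\[
P\ge P(r_0)-\frac1{r_0}\int_0^\pi K\dd t>\frac h2 .
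\]
Thus $a<S$ and $W(\theta)>h/2$. The trajectory is neither an overshoot nor a profile.

\emph{Step 4: large slopes.}
As $\alpha\to\infty$, rescaling and continuous dependence give $\theta(s/\alpha)\to2\arctan(2/s)$ in $C^1_{\rm loc}([0,\infty))$. By \eqref{eq:ab}, the function $\delta=a-b-\kappa(1+\cos\theta)$ vanishes at $0$ and satisfies
\[
r\delta'=-(1-\cos\theta)\delta-r\bigl(W_t+\kappa(a-b)\sin\theta\bigr).
\]
Before the exit $|a-b|<S$, so $|\delta|\le Cr$. Choose $s_0$ such that $t_0=2\arctan(2/s_0)$ satisfies $t_0<\pi/2$ and $S(t_0)<\kappa$. For large $\alpha$, on $(0,s_0/\alpha]$ and up to the exit, we have $a>0$ and $T_2\ge S-Cs_0/\alpha>0$. If there were no exit in this interval, then $a-b>S$ at its right end, which is impossible. So the trajectory overshoots.

The choices in Steps 3 and 4 are locally uniform in $\kappa$. Two disjoint nonempty open sets cannot cover the interval of slopes, which proves the last assertion.
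\end{proof}

\section{The barriers and the calibration threshold}\label{sec:barriers}

\subsection{The triangle inequalities}
\begin{lemma}\label{lem:barriers}
Every profile satisfies $T_1,T_2>0$ on $(0,\infty)$, and $\theta,\theta'$ decay exponentially. The set $\{T_0>0\}$ is an interval $(r_0,\infty)$, and $r_0=0$ if and only if $\alpha\ge\sqrt h$. The function $\beta$ is bounded and satisfies $\beta>-1$ everywhere. It satisfies $\beta<1$ exactly where $r>r_0$, and $\beta(\pi)=2h/\alpha^2-1$.
\end{lemma}
\begin{proof}
Let $I_i=\exp(-\int_1^rd_i)$. By \eqref{eq:T}, each $I_iT_i$ strictly increases up to some radius, possibly $0$, and strictly decreases afterwards.

By \eqref{eq:ra}, $ra$ is eventually decreasing, so $a$ and the $T_i$ are bounded. Since $d_0,d_1\to H$ at infinity, $I_0T_0$ and $I_1T_1$ tend to $0$. They are therefore positive on their decreasing parts. Also $T_2>0$ for large $r$, because $S\ge H\sin\theta$ and $b=\sin\theta/r$. At the center, $T_1=T_2=2\sqrt h$ and $T_0=2(\alpha-\sqrt h)$, and $I_0$ has a positive limit. This proves the assertions on the signs.

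The bounds $S-b<a<S+b$ give $a/\theta\to H$, hence exponential decay. The assertions on $\beta$ follow from
\[
2ab(1+\beta)=T_1T_2,\qquad 2ab(1-\beta)=T_0\,(a+b+S),
\]
and from $a(0)=b(0)=\alpha$.
\end{proof}

In particular, the profiles are exactly the trajectories that never leave \eqref{eq:region}. By Proposition~\ref{prop:shooting},
\begin{equation}\label{eq:compact}
\text{the pairs $(\kappa,\alpha)$ of profiles with $\kappa$ in a compact subset of $(0,\infty)$ form a compact set.}
\end{equation}

\subsection{A comparison principle}
Let $\theta$ be any function that decreases from $\pi$ to $0$ on a finite or infinite interval starting at $r=0$. Assume that it is smooth, has negative derivative before reaching $0$, and has slope $\alpha>0$ at $r=0$. It solves \eqref{eq:ode} for a suitable function $K$ of $t$, which we call its \emph{coupling}. Define $R$ and $w$ as in \eqref{eq:qw}, and put
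\[
\Phi(t,R,w)=\bigl(R^2S^2-2Rw+\sin^2t\bigr)^{1/2}.
\]
Along $\theta$ we have $\Phi=Ra$ and $\Phi_R=q$. Therefore
\begin{equation}\label{eq:ham}
R_t=\Phi_w,\qquad w_t=K-\Phi_R,
\end{equation}
and direct differentiation gives
\[
\Phi_{ww}=-\frac{R^2}{\Phi^3},\qquad\Phi_{RR}=\frac{S^2\sin^2t-w^2}{\Phi^3}.
\]
By \eqref{eq:mean}, the condition $|\beta|<1$ means $|w|<S\sin t$. In this strip $\Phi$ is positive for all $R$ and strictly convex in $R$.

\begin{lemma}\label{lem:comparison}
Let $\theta_1,\theta_2$ be two such functions, with couplings $K_1\le K_2$ and slopes $\alpha_1<\alpha_2$. Assume that one of them satisfies $|\beta|<1$ on $(0,\pi)$. Then $R_1>R_2$ on $(0,\pi)$. Moreover, $\theta_1$ and $\theta_2$ cannot both be profiles.
\end{lemma}
\begin{proof}
Write $\Delta R=R_1-R_2$ and $\Delta w=w_1-w_2$. Near $t=\pi$ we have $R_i\sim(\pi-t)/\alpha_i$ and $w_i\sim2h(\pi-t)/\alpha_i$, so both differences are positive there. Suppose one of them vanishes in $(0,\pi)$, and consider the largest such $t$.

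If only $\Delta R$ vanishes, then $(\Delta R)_t<0$ because $\Phi_{ww}<0$. If only $\Delta w$ vanishes, the common value of $w$ lies in the strip, and $(\Delta w)_t<0$ because $\Phi_{RR}>0$. Both contradict positivity to the right. If both vanish, then \eqref{eq:ham} gives $(\Delta R+\Delta w)_t\le C(\Delta R+\Delta w)$ just to the right, which is impossible by Gronwall's lemma. Thus $\Delta R,\Delta w>0$ on $(0,\pi)$.

If both functions are profiles, both lie in the strip for small $t$, by Lemma~\ref{lem:barriers}. There $\Phi$ is convex in $R$ and concave in $w$, so
\[
(\Delta R\,\Delta w)_t=\Delta w\,\Delta\Phi_w-\Delta R\,\Delta\Phi_R+(K_1-K_2)\Delta R\le0 .
\]
The product thus stays above a positive constant as $t\to0$. This is impossible, since $R_i=O(\log(1/t))$ and $w_i=O(t^2)$.
\end{proof}

Define $\kcal$ as the supremum of those $\kappa$ that admit a profile with $\alpha\ge\sqrt h$.

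\begin{proposition}\label{prop:threshold}
We have $0<\kcal<\kc$. For $\kappa\le\kcal$ the profile is unique and has $\alpha\ge\sqrt h$. At $\kcal$ its slope is $\sqrt h$, and the slopes of arbitrary profiles tend to $\sqrt h$ as $\kappa\to\kcal$.
\end{proposition}
\begin{proof}
As long as $P>0$ we have $b\le\max S$. Then \eqref{eq:P} gives $P'\ge-2\kappa(\max S)\,a\sin\theta$, and so $P\ge P(0)-4\kappa\max S$. If $\alpha\le\sqrt h$, then $P(0)\ge h$. Since $P\to0$ for a profile, this excludes $\alpha\le\sqrt h$ when $4\kappa\max S<h$. Hence $\kcal>0$.

If $\alpha\ge\sqrt h$, then $|\beta|<1$ on $(0,\pi)$, and \eqref{eq:mean} gives $q<S$ and $\kappa<\kc$. By \eqref{eq:compact} the supremum is attained, so $\kcal<\kc$. By Lemma~\ref{lem:comparison}, every profile with $\kappa\le\kcal$ has $\alpha\ge\sqrt h$, and two profiles with the same such $\kappa$ have the same slope. Convergence of slopes follows from this uniqueness and \eqref{eq:compact}. Letting $\kappa\downarrow\kcal$ shows that the slope at $\kcal$ is at most $\sqrt h$.
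\end{proof}

\subsection{Explicit bounds}
\begin{proposition}\label{prop:explicit}
We have $\kcal\ge\max\{\sqrt h,\frac67\kc\}$. If $A=0$, then $\kcal>2\sqrt{h/3}$.
\end{proposition}
\begin{proof}
Normalize $h=1$. Let $\kappa=\kcal$, and let $\theta$ be its profile, which has slope $1$. We compare it with functions $\bar\theta$ given by
\[
\cot(\bar\theta/2)=\tfrac r2\,G(s),\qquad s=r^2,
\]
which have slope $G(0)$. With $\zeta=\log\cot(\bar\theta/2)$, the coupling $\bar K$ of $\bar\theta$ satisfies
\[
\frac{\bar K}{\sin\bar\theta}=(r\zeta')'+r\cos\bar\theta\,(r^{-2}-\zeta'^2)+r(1+A\cos\bar\theta).
\]
In terms of $G$, this reads
\begin{equation}\label{eq:Kbar}
\frac{G\bar K}{\sin^2\bar\theta}=\frac{8G_s+4sG_{ss}}G+s^2(GG_{ss}-2G_s^2)+2-H^2+\frac{H^2}4\,sG^2 .
\end{equation}
We also have
\begin{equation}\label{eq:Sb}
S^2/\bar b^2=4/G^2+H^2s .
\end{equation}

\emph{Step 1: a bound for $b/S$.}
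Let $k=0$, or let $k=1/7$ and $H^2\ge7/36$. We claim that
\begin{equation}\label{eq:claim}
\kappa<1+kH^2\quad\Longrightarrow\quad S^2\ge4\Bigl(1-\Bigl(\frac{2k}{1+2k}\Bigr)^2\Bigr)b^2\quad\text{on }(0,\pi).
\end{equation}
Take $G=1/g$ with $g=g_0-cs$ and $8c=(1+2k)H^2$. By \eqref{eq:Kbar}, the inequality $\bar K\ge K$ is equivalent to
\[
8cg_0+(2-H^2)g^2+\frac{H^2(g_0-g)}{4c}-2\kappa g\ge0\qquad\text{for }0<g\le g_0 .
\]
For $g_0=1$, and with $\kappa$ replaced by $1+kH^2$, the left side equals
\[
(1-g)\Bigl(H^2(1+2k+g)+\frac2{1+2k}-2g\Bigr).
\]
The second factor is affine in $g$, positive at $g=0$ and nonnegative at $g=1$. So for $\kappa<1+kH^2$ the inequality is strict on $[0,1]$, and it persists for $g_0$ slightly below $1$. Lemma~\ref{lem:comparison} then gives $R>\bar R$, that is, $b<\bar b$. Letting $g_0\uparrow1$ in \eqref{eq:Sb}, we obtain
\[
\frac{S^2}{b^2}\ge4\min_{g}\Bigl(g^2+\frac{2(1-g)}{1+2k}\Bigr),
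\]
which is \eqref{eq:claim}.

\emph{Step 2: $\kappa\ge1$.}
Suppose $\kappa<1$. Then \eqref{eq:claim} with $k=0$ gives $S\ge2b$, so $a>S-b\ge b$. Hence $q-p=(a-b)(1-\beta)>0$, and
\[
\bigl(w\tan\tfrac t2\bigr)_t=(K-q+p)\tan\tfrac t2<K\tan\tfrac t2 .
\]
Integration over $(0,\pi)$ gives $2p(\pi)<4\kappa$. Since $p(\pi)=2$, this is a contradiction.

\emph{Step 3: $\kappa\ge\frac67\kc$.}
Suppose not. Jensen's inequality in \eqref{eq:kc} gives $\kc^2\le\frac{16}{3\pi^2}(2+H^2)$. Therefore
\[
1\le\kappa^2<\tfrac25(2+H^2)\le(1+H^2/7)^2 .
\]
In particular $H^2>1/2$, and \eqref{eq:claim} with $k=1/7$ gives $b^2\le\frac{81}{308}S^2$. By \eqref{eq:qw} and the inequality of arithmetic and geometric means,
\[
q\ge\sqrt{S^2-b^2}\ge\sqrt{227/308}\;S>\tfrac67S .
\]
Then \eqref{eq:mean} yields $\kappa>\frac67\kc$, a contradiction.

\emph{Step 4: the case $A=0$.}
Take $G=1+y+y^2/2+y^3/12$ with $y=s/6$. Formula \eqref{eq:Kbar} gives
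\[
\frac{G^2\bar K}{\sin^2\bar\theta}=\frac73+\frac92y+\frac{14}3y^2+\frac{10}3y^3+\frac{11}8y^4+\frac{y^5}8-\frac{y^6}{12}+\frac{y^7}{96}+\frac{y^8}{36}+\frac{5y^9}{576}+\frac{y^{10}}{1152},
\]
while
\[
G^2=1+2y+2y^2+\tfrac76y^3+\tfrac5{12}y^4+\tfrac1{12}y^5+\tfrac1{144}y^6 .
\]
For $y\ge0$, the first polynomial minus $2.31\,G^2$ is at least
\[
(0.023-0.12y+0.6y^3)+y^4\bigl(0.4+(0.01y^3-0.07y)+(0.025y^4-0.1y^2)\bigr).
\]
The first bracket exceeds $0.002$, and the two inner brackets are at least $-0.08$ and $-0.1$. So the difference is a positive polynomial with positive leading coefficient. It remains positive when $G$ is replaced by $(1+\varepsilon)G$ with small $\varepsilon>0$.

If $2\kappa\le2.31$, Lemma~\ref{lem:comparison} would therefore give $R>\bar R$. But $\bar R$ grows like $t^{-1/7}$ as $t\to0$, while $R$ grows only logarithmically. Hence $\kappa>1.155>2/\sqrt3$.
\end{proof}

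\section{Construction of the correction}\label{sec:beyond}

We now construct functions $\omega$ satisfying \eqref{eq:gamma}. For $\kappa\le\kcal$ we may take $\omega\equiv0$, by Lemma~\ref{lem:barriers}. For larger $\kappa$, fix the interval $J=[2\pi/3,3\pi/4]$ and a smooth nondecreasing function $\chi$ that equals $0$ to the left of $J$ and $1$ to the right of $J$. We take $\omega$ to be a positive multiple of $\chi$.

It suffices to check \eqref{eq:gamma} on $[2\pi/3,\pi)$. Indeed, at $t=2\pi/3$ it gives $|\beta|<1$, and Lemma~\ref{lem:barriers} extends this inequality to all smaller $t$.

\subsection{Crossing the threshold}
\begin{proposition}\label{prop:beyond}
There is $\delta>0$ such that, for $\kcal<\kappa<\kcal+\delta$, every profile satisfies \eqref{eq:gamma} for some $\omega$.
\end{proposition}
\begin{proof}
Consider first the profile at $\kcal$, and let $\omega=\varepsilon\chi$. On $J$ we have $|\beta|<1$, so $\gamma>0$ there for small $\varepsilon$. On $[3\pi/4,\pi]$ we have $-1<\beta\le1$ and $\omega_t=0$. There $\gamma=1-|\beta-\varepsilon/(ab)|$, which is also positive for small $\varepsilon>0$. Fix such an $\varepsilon$. Then $\gamma$ has a positive minimum on the closed interval $[2\pi/3,\pi]$.

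By Proposition~\ref{prop:threshold} and continuous dependence, the functions $R,a,b$ of any profile converge uniformly on this interval as $\kappa\to\kcal$. Hence the same $\omega$ works for nearby $\kappa$.
\end{proof}

\subsection{Small fields}
\begin{proposition}\label{prop:small}
Let $A=1$. There are universal constants $h_0,C_0,c_0>0$ such that the following holds for $h\le h_0$. If $\kcal\le\kappa\le\kc-C_0h^{2/3}$, then every profile satisfies \eqref{eq:gamma} for some $\omega$. Moreover, $\kc-\kcal\ge c_0/\log^2(1/h)$.
\end{proposition}
\begin{proof}
Below, $c$ and $C$ denote positive universal constants, and $h$ is small. Let $\kcal\le\kappa\le\kc$, let $\theta$ be a profile, and put $R_1=R(2\pi/3)$.

We have $\alpha\le\sqrt h$. Since $\kc\to2/\pi$ as $h\to0$, Proposition~\ref{prop:explicit} gives $0.5\le\kappa\le0.65$. By Lipschitz dependence at $\alpha=0$, the functions $b$ and $\pi-\theta$ are $O(\sqrt h)$ on each bounded interval. Together with $b\le1/r$, this shows that $\sup b\to0$ and $R_1\to\infty$ as $h\to0$. Consequently
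\begin{equation}\label{eq:sizes}
a+b<S+2b\le\tfrac32\ \text{ everywhere},\qquad
a>S-b\ge c,\quad \frac cR\le b\le\frac1R\ \text{ on }J .
\end{equation}

\emph{Step 1: the core.}
Let $P_0=2h-\alpha^2\in[h,2h]$ be the value of $P$ at the center, and set $\Pi_\pm=ab\pm(P-P_0)$. Both functions equal $\alpha^2$ at $r=0$. From \eqref{eq:ab} and \eqref{eq:P},
\begin{align*}
r\Pi_+'&=(1-\cos\theta)(a-b)^2-K(a-b)-(h+\cos\theta)\sin^2\theta,\\
r\Pi_-'&=(1+\cos\theta)(a+b)\bigl(2\kappa(1-\cos\theta)-a-b\bigr)-(h+\cos\theta)\sin^2\theta .
\end{align*}
Let $\theta\ge2\pi/3$. The first two terms in the first line sum to at least $-\kappa^2(1+\cos\theta)\sin^2\theta$. The first term in the second line is nonnegative by \eqref{eq:sizes}. Therefore
\begin{equation}\label{eq:Pi}
r\Pi_\pm'\ge\bigl(\tfrac12-h-\tfrac12\kappa^2\bigr)\sin^2\theta\ge\tfrac14\sin^2\theta\qquad\text{for }r\le R_1 .
\end{equation}
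Thus $|P-P_0|<ab$ on $[2\pi/3,\pi]$. For $t\in J$, integration of \eqref{eq:Pi} gives the stronger bound
\[
ab-|P-P_0|=\min\{\Pi_+,\Pi_-\}\ge\int_t^\pi\frac{\sin^2\tau}{4R(\tau)a(\tau)}\dd\tau\ge\frac c{R(t)} .
\]
Take $\omega=P_0\chi$. Then $\gamma>0$ on $[3\pi/4,\pi)$. On $J$ we use $|P_0-\omega|\le2h$, $\omega_t\le Ch$ and \eqref{eq:sizes} to obtain
\begin{equation}\label{eq:onJ}
\gamma\ge c-ChR_1^3,\qquad\text{and likewise}\qquad 1-|\beta|\ge c-ChR_1 .
\end{equation}

\emph{Step 2: the radius.}
For $r\ge2$ we have $a>S-b\ge\frac12\sin\theta$. So $\zeta=\log\cot(\theta/2)$ satisfies $\zeta'\ge\frac12$ there. Since $\sin\theta=1/\cosh\zeta$ and $\zeta(R_1)=-\frac12\log3$,
\begin{equation}\label{eq:wall}
\sin\theta(r)\le Ce^{-|r-R_1|/2}\qquad\text{for }r\ge2 .
\end{equation}
By \eqref{eq:qw}, $S-q=(b^2-(S-a)^2)/(2a)$. Using \eqref{eq:mean}, \eqref{eq:wall} and $b^2\le Ch$ on $[0,2]$, we find
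\[
\pi(\kc-\kappa)=\int_0^\pi(S-q)\dd t\le\frac12\int_0^\infty b^2\dd r\le C(h+R_1^{-2}).
\]
If $\kc-\kappa\ge C_0h^{2/3}$ with $C_0$ large, then $hR_1^3$ is as small as we wish. By \eqref{eq:onJ}, $\gamma>0$ on $J$. This proves the first assertion.

\emph{Step 3: the position of $\kcal$.}
Let $\kappa=\kcal$, so that $\alpha^2=h$. By \eqref{eq:Pi}, $ab=\frac12(\Pi_++\Pi_-)\ge h$ at $r=2$. Hence $\sin\theta(2)\ge h$, and \eqref{eq:wall} gives $R_1\le C\log(1/h)$. By \eqref{eq:mean}, $S-q>0$ on $(0,\pi)$. On $J$, \eqref{eq:mean}, \eqref{eq:sizes} and \eqref{eq:onJ} give
\[
S-q\ge\frac{b^2(1-\beta^2)}{2S}\ge\frac c{R_1^2}.
\]
Integration yields $\kc-\kcal\ge c/\log^2(1/h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ksym$ be the supremum of all $k$ such that the conclusion of (i) holds for every $\kappa<k$. Theorem~\ref{thm:bounded}, which is proved independently below, gives $\ksym\le\kc$.

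Profiles exist by Proposition~\ref{prop:shooting}. Suppose that, for a given $\kappa$, every profile satisfies \eqref{eq:gamma} for some $\omega$. By Proposition~\ref{prop:criterion}, the translates of each such skyrmion are then all the minimizers in $\cA_{-1}$. A skyrmion takes the value $-\ez$ only at the origin, so the profile is unique.

This argument applies for $\kappa\le\kcal$ and in the ranges of Propositions~\ref{prop:beyond} and~\ref{prop:small}. It proves $\ksym>\kcal$ and, after rescaling, part (iii). Part (ii) and the lower bounds for $\kcal$ are Propositions~\ref{prop:threshold} and~\ref{prop:explicit}.
\end{proof}

\section{The sharp threshold and the other degrees}\label{sec:bounded}

In this section we write $E_\kappa$ when the dependence on $\kappa$ matters.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $\kappa=\kc$ and $w(t)=\int_0^t(K-S)$. By \eqref{eq:kc}, $w(\pi)=0$. The functions $S\sin t\mp w$ vanish at $0$ and $\pi$, and
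\[
(S\sin t-w)_t=2\sin^2t\,(\rho_0-\kc),\qquad(S\sin t+w)_t=2\sin^2t\,(\kc-\rho_1).
\]
By Lemma~\ref{lem:rho}, each derivative changes sign exactly once, from positive to negative. Hence $\beta=w/(S\sin t)$ satisfies $|\beta|<1$ on $(0,\pi)$, and the triple $(S,0,\beta)$ is compatible. Lemma~\ref{lem:identity}, density and Fatou's lemma give
\begin{equation}\label{eq:critical}
E_{\kc}(\m)\ge2\pi Q(\m)\int_0^\pi\beta\sin t\dd t+\frac12\int_U(1-|\beta|)Z^2\dd x\qquad\text{for all }\m\in\cA .
\end{equation}
For $\kappa<\kc$ we write
\[
E_\kappa=\frac\kappa\kc E_{\kc}+\Bigl(1-\frac\kappa\kc\Bigr)E_0,
\]
where $E_0>0$ except at $\ez$. This proves the lower bound on each $\cA_n$ for $\kappa\le\kc$, and uniqueness in $\cA_0$ for $\kappa<\kc$.

Suppose $\m\in\cA_0$ and $E_{\kc}(\m)=0$. By \eqref{eq:critical}, $Z=0$ on $U$. So $\m$ is Lipschitz, $e$ is locally constant on $U$, and $e^\perp\cdot\nabla\vartheta=0$. Thus $\m$ is constant on the whole line in direction $e^\perp$ through any point of $U$. A Lipschitz map in $\cA$ tends to $\ez$ at infinity, so $U$ is empty and $\m\equiv\ez$.

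Now let $\kappa>\kc$. Approximating the solution of $\Theta'=-S(\Theta)$, we find a smooth function $\Theta$ on $\R$ that decreases from $2\pi$ to $0$, is constant outside a compact interval, and satisfies
\[
\sigma:=\int_\R\Bigl(\tfrac12\Theta'^2+K(\Theta)\Theta'+W(\Theta)\Bigr)<0 .
\]
Indeed, this integral can be made arbitrarily close to $2\pi(\kc-\kappa)$. For large $\ell$, the axisymmetric map with angle $\Theta(|x|-\ell)$ belongs to $\cA^\infty$, has degree $0$, and has energy $2\pi\ell\sigma+O(1)$. Placing a fixed map from $\cA^\infty\cap\cA_n$ outside its support shows that $\inf_{\cA_n}E=-\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degrees}]
(i) Proposition~\ref{prop:criterion} with $\omega\equiv0$ gives $E>nE(\M)$ on $\cA_{-n}$. To approach this value, take $n$ disjointly supported translates of an approximation of $\M$ in $\cA^\infty$.

(ii) Let $h=1$, and consider the axisymmetric map with $m_3=1-2e^{-|x|^2}$. Its exchange energy is $\pi(\pi^2/3+2\log2)<14.7$, and its Zeeman energy is $2\pi$. Its DMI energy is $-16\pi\kappa I$, where
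\[
I=\int_0^\infty\sqrt s\,e^{-3s/2}\sqrt{1-e^{-s}}\dd s .
\]
The binomial series gives, for $0\le y\le1$,
\[
\sqrt{1-y}\ge1-\frac y2-\frac{y^2}8-\frac{y^3}{16}-\frac{5y^4}{128}-\frac{7y^5}{256}-\frac{63y^6}{256}.
\]
Since $\int_0^\infty\sqrt s\,e^{-js}\dd s=\frac12\sqrt\pi\,j^{-3/2}$, termwise integration yields $I>0.3328$. The best dilation of this map therefore has energy less than
\[
14.7-32\pi I^2\kappa^2<14.7-11.1\kappa^2,
\]
which is negative at $\kappa=2/\sqrt3$.

The function $\kappa\mapsto\inf_{\cA_{-1}}E_\kappa$ is concave and finite on $[0,\kc]$, and it is at least $4\pi$ at $\kappa=0$. It therefore has exactly one zero $\kappa_0$, which lies below $2/\sqrt3<\kcal$, and it is negative beyond $\kappa_0$. At $\kappa_0$ we have $E(\M)=0$, so \eqref{eq:defect} with $\omega\equiv0$ gives $E_{\kappa_0}\ge0$ on all of $\cA$. For $\kappa<\kappa_0$, the energy is a convex combination of $E_{\kappa_0}$ and $E_0$, and is nonnegative as well.
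\end{proof}

\begin{thebibliography}{99}
\bibitem{BH} A.~Bogdanov and A.~Hubert. Thermodynamically stable magnetic vortex states in magnetic crystals. \emph{J. Magn. Magn. Mater.} 138:255--269, 1994.
\bibitem{BuHe} D.~Bucur and A.~Henrot. A new isoperimetric inequality for the elasticae. \emph{J. Eur. Math. Soc.} 19:3355--3376, 2017.
\bibitem{DMSS} G.~Di~Fratta, C.~B.~Muratov, T.~M.~Simon and V.~V.~Slastikov. Uniqueness and radial symmetry of magnetic skyrmions. arXiv:2611.02141, 2026.
\bibitem{DM} L.~D\"oring and C.~Melcher. Compactness results for static and dynamic chiral skyrmions near the conformal limit. \emph{Calc. Var. Partial Differential Equations} 56:60, 2017.
\bibitem{Duan} X.~Duan. Symmetry and uniqueness of degree $-1$ minimizers of a chiral magnetic energy. arXiv:2610.39651, 2026.
\bibitem{FKN} V.~Ferone, B.~Kawohl and C.~Nitsch. The elastica problem under area constraint. \emph{Math. Ann.} 365:987--1015, 2016.
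\bibitem{IMRS} S.~Ibrahim, T.~Miura, C.~Rom\'an and I.~Shimizu. Phase transition thresholds and chiral magnetic fields of general degree. arXiv:2512.24598, 2025.
\bibitem{IS} S.~Ibrahim and I.~Shimizu. Phase transition threshold and stability of magnetic skyrmions. \emph{Comm. Math. Phys.} 402:2627--2640, 2023.
\bibitem{Li} X.~Li. Global minimality and local stability of chiral skyrmions. arXiv:2611.35580, 2026.
\bibitem{LM} X.~Li and C.~Melcher. Stability of axisymmetric chiral skyrmions. \emph{J. Funct. Anal.} 275:2817--2844, 2018.
\bibitem{Mel} C.~Melcher. Chiral skyrmions in the plane. \emph{Proc. R. Soc. A} 470:20140394, 2014.
\bibitem{Oss} R.~Osserman. The isoperimetric inequality. \emph{Bull. Amer. Math. Soc.} 84:1182--1238, 1978.
\bibitem{Wente} H.~C.~Wente. An existence theorem for surfaces of constant mean curvature. \emph{J. Math. Anal. Appl.} 26:318--344, 1969.
\end{thebibliography}
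\end{document}
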